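\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{index}
\newcommand{\R}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\bs}{\mathbf s}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ob}{\mathrm{ob}}
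\newcommand{\ACyl}{\mathrm{ACyl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{Kuranishi models for asymptotically cylindrical associative submanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This article gives a short proof of Bera's two theorems on the local structure and virtual dimension of moduli spaces of asymptotically cylindrical (ACyl) associative submanifolds: one for a fixed cross section and rate, the other for a varying Morse--Bott cross section. Both are obtained at once from the linear equation satisfied by the difference of two nearby associatives. Only local elliptic theory is assumed. The argument also shows that the weighted topologies on these moduli spaces locally agree with an unweighted one.
\end{abstract}

\section{Introduction}

Joyce \cite{Joy16} and Doan and Walpuski \cite{DW19} have suggested that suitable counts of closed associative submanifolds should lead to invariants of $G_2$-manifolds. Many compact $G_2$-manifolds on which to try this arise as Kovalev's twisted connected sums \cite{Kov03}, whose two halves are asymptotically cylindrical (ACyl). Bera \cite{Ber22} constructs closed associatives in them by joining an ACyl associative from each half, and determines in \cite{Ber25} the local structure of the moduli spaces of these pieces. We give a simpler proof of the two main results of the latter paper, \cite[Theorems 5.22 and 5.25]{Ber25}.

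The first, Theorem~\ref{thm fixed} below, concerns ACyl associatives with a given cross section $\Sigma$ and a given non-critical rate $\mu$. It presents their moduli space locally as the zero set of a smooth map between finite-dimensional spaces, computes the virtual dimension, and shows that the moduli space is unchanged as long as $\mu$ crosses no critical rate. The second, Theorem~\ref{thm varying}, gives such a model, of virtual dimension $\frac12\dim\ker\bD_\Sigma$, when $\Sigma$ is Morse--Bott and is free to move.

As in \cite{Ber25}, the models come from the inverse function theorem. The simplification lies in how it is applied. We write the associative equation $F(u)=0$ for graphs over the given associative $P$ itself, and use the identity
\[
F(u)-F(u')=L_{u,u'}(u-u').
\]
The coefficients of the linear operator $L_{u,u'}$ are controlled by \emph{unweighted} norms of $u$ and $u'$, so it is close to the Fueter operator of $P$ on \emph{every} weighted space. This one observation gives the smoothness of $F$ on weighted spaces, the weighted regularity of solutions, and the fact that the model contains all nearby solutions. The cross section is moved by adding a $t$-independent section to $u$. We therefore need neither the auxiliary end-cylindrical submanifolds and ambient flows of \cite{Ber25}, nor its linearization away from $P$, nor its weighted quadratic estimates, which rest on \cite[Lemma A.1]{Ber23}. On the linear side, a comparison of indices (Corollary~\ref{cor compare}) replaces the asymptotic limit maps. We also obtain a little more: in the Morse--Bott case, every associative uniformly close to $P$ is automatically ACyl.

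The deformation operator goes back to McLean \cite{McL98}, and the map $F$ is that of \cite{Ber25}, written pointwise. The coassociative, special Lagrangian and Cayley analogues of the problem are treated in \cite{JS05,ST09,Ohs15}. The linear results of Section~\ref{sec linear} are classical \cite{MP78,LM85}; we prove them in full, by the separation of variables and patching familiar from \cite{APS75} and \cite[Chapter 3]{Don02}. Computing the index from duality and wall crossing is also the method of \cite{Ber25}. The identity above is Hadamard's lemma, and the finite-dimensional reduction is the usual one \cite[Section 4.2]{DK90}. Comparing small bounded solutions in a slowly growing norm is an idea from centre manifold theory \cite{VvG87,Mie88}, and the principle that integrability forces exponential convergence appears in \cite{AA81}. Our contribution is the shorter proof that results from combining these tools.

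\paragraph{Convention.} Throughout, $\chi:\R\to[0,1]$ is a smooth function equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, and $\chi_T:=\chi(\cdot-T)$. The notation $O(e^{\lambda t})$ includes the same bound on each derivative; for an operator it refers to the coefficients. On a manifold with $m$ ends and for $\lambda\in\R^m$, we write $e^{\lambda t}$ for a smooth positive function equal to $e^{\lambda_it}$ on the $i$-th end. Inequalities in $\R^m$ are componentwise. We fix $\gamma\in(0,1)$.

\section{Preliminaries}

This section fixes the notation and the chart used in the rest of the article.

\subsection{Associative submanifolds and the Fueter operator}

Let $(Y,\phi)$ be a $G_2$-manifold. Its cross product, associator and $4$-form are given by
\begin{gather*}
\inp{u\times v}{w}=\phi(u,v,w),\qquad [u,v,w]=(u\times v)\times w+\inp vw u-\inp uw v,\\
\psi(u,v,w,z)=\inp{[u,v,w]}{z}.
\end{gather*}
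They are alternating and parallel. An oriented $3$-dimensional submanifold $M$ is \textbf{associative} if $\phi|_M$ is its volume form. Let $e_1,e_2,e_3$ be a local oriented orthonormal frame of $M$. By \cite[Section IV.1]{HL82}, $M$ is associative exactly when $\phi|_M>0$ and $[e_1,e_2,e_3]=0$, and then
\[
e_1\times e_2=e_3,\qquad TM\times NM\subset NM,\qquad NM\times NM\subset TM.
\]
Thus the cross product is a skew-symmetric Clifford multiplication on $NM$, parallel for the normal connection $\nabla^\perp$. Its Dirac operator is the \textbf{Fueter operator}
\[
\bD_M:=\sum_{i=1}^3e_i\times\nabla^\perp_{e_i},
\]
which is therefore elliptic and formally self-adjoint.

\subsection{Holomorphic curves and associative cylinders}

Let $(Z,J,\omega,\Omega)$ be a compact Calabi--Yau $3$-fold. Give $\R\times Z$ the $G_2$-structure $\phi_0=dt\wedge\omega+\operatorname{Re}\Omega$, with $4$-form $\psi_0$. Let $\Sigma\subset Z$ be a closed embedded surface with components $\Sigma_1,\dots,\Sigma_m$. We identify a tubular neighbourhood of $\Sigma$ with a disc bundle in $N\Sigma$, and write $\Sigma_s$ for the graph of a small section $s$.

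The cylinder $C=\R\times\Sigma$ is associative exactly when $\Sigma$ is holomorphic. In that case $\partial_t\times\cdot=J$ on $NC$, so
\[
\bD_C=J\partial_t+\bD_\Sigma=J(\partial_t-A),\qquad A:=J\bD_\Sigma,
\]
where $\bD_\Sigma$ is the Dirac operator of $N\Sigma$. By the Clifford relations $J$ anticommutes with $\bD_\Sigma$. Hence the elliptic operator $A$ is self-adjoint and anticommutes with $J$. Its multiplicities $d_{\zeta,i}:=\dim\ker(A|_{\Sigma_i}-\zeta)$ thus satisfy
\begin{equation}\label{eq symmetric}
d_{\zeta,i}=d_{-\zeta,i}.
\end{equation}

\begin{definition}
A weight $\lambda\in\R^m$ is \textbf{critical} if $d_{\lambda_i,i}\ne0$ for some $i$. A weight $\mu<0$ is \textbf{small} if $d_{\zeta,i}=0$ for all $i$ and all $\zeta\in[\mu_i,0)$.
\end{definition}

\begin{definition}\label{def MB}
The holomorphic curve $\Sigma$ is \textbf{Morse--Bott} if there is a smooth map $\bs$ from a neighbourhood of $0$ in $\ker\bD_\Sigma$ to $C^{2,\gamma}(N\Sigma)$ such that $\bs(0)=0$, $d\bs_0$ is the inclusion, and every $\Sigma_{\bs(\xi)}$ is holomorphic.
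\end{definition}

\begin{remark}
In \cite[Definition 3.11]{Ber25} the requirement is that the Kuranishi map of $\Sigma$ vanish near $0$. By construction, that map comes with a smooth family $\bs$ tangent to the inclusion, and it vanishes at $\xi$ exactly when $\Sigma_{\bs(\xi)}$ is holomorphic. So such a curve satisfies Definition~\ref{def MB}.
\end{remark}

\subsection{ACyl associative submanifolds}

\begin{definition}
A $G_2$-manifold $(Y,\phi)$ is \textbf{ACyl} with rate $\nu<0$ if the complement of a compact submanifold with boundary is identified with $\R^+\times Z$, and $\phi-\phi_0=O(e^{\nu t})$ there. An associative $P\subset Y$ is \textbf{ACyl} with cross section $\Sigma$ and rate $\mu\in[\nu,0)^m$ if, outside a compact subset of $P$, it is the graph of a section $\alpha=O(e^{\mu t})$ of $NC$ over $(T_0,\infty)\times\Sigma$.
\end{definition}

From now on we fix such a $P$. Letting $t\to\infty$ shows that $\Sigma$ is holomorphic. Every negative $\mu'\ge\mu$ is also a rate of $P$, so $P$ has small rates.

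Identify the end of $P$ with $(T_0,\infty)\times\Sigma$. The fibres of the disc bundle are transverse to $P$, which identifies $NP$ with $NC$ there. Then
\[
(t,\sigma,n)\mapsto\big(t,\alpha(t,\sigma)+n\big)
\]
is a tubular neighbourhood map of the end. After increasing $T_0$, we extend it over the compact part to a tubular neighbourhood map $\Psi$ of $P$, defined on a disc bundle of small constant radius in $NP$. We translate $t$ so that all of this holds for $t\ge0$. For a small section $u$ of $NP$, let $P_u$ be the image of its graph under $\Psi$.

In the chart $\Psi$ the end of $P$ is exactly cylindrical, and $\Psi^*\phi-\phi_0=O(e^{\mu t})$ because $\nu\le\mu_i$. Hence the induced metrics, normal connections and cross products of $P$ and $C$ differ by $O(e^{\mu t})$, and
\begin{equation}\label{eq asymptotic}
\Psi^*\psi-\psi_0=O(e^{\mu t}),\qquad \bD_P-\bD_C=O(e^{\mu t}).
\end{equation}

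\section{Linear analysis of the Fueter operator}\label{sec linear}

In this section we show that $\bD_P$ is Fredholm for non-critical weights, and we find its cokernel and index.

\begin{definition}
For $\lambda\in\R^m$, the \textbf{weighted H\"older space} $C^{k,\gamma}_\lambda$ consists of the sections $u$ of $NP$ for which the norm $\norm{e^{-\lambda t}u}_{C^{k,\gamma}}$ is finite. The space $C^\infty_\lambda:=\bigcap_kC^{k,\gamma}_\lambda$ carries the topology defined by all these norms. Given $k\ge0$, we abbreviate
\[
\cX_\lambda:=C^{k+1,\gamma}_\lambda,\qquad \cY_\lambda:=C^{k,\gamma}_\lambda,\qquad \bD_{P,\lambda}:=\bD_P:\cX_\lambda\to\cY_\lambda.
\]
The spaces $\cX_\lambda(C)$ and $\cY_\lambda(C)$ are defined likewise, using $e^{\lambda_it}$ on all of $\R\times\Sigma_i$.
\end{definition}

We use two standard facts of local elliptic theory; see \cite{DN55}, \cite[Section 18.1]{Hor85} and \cite[Chapter 13, Section 8]{Tay11}.
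\begin{enumerate}[(E1)]
\item Let $L$ be a first order elliptic system with $C^{k,\gamma}$ coefficients on a ball $U$, and let $U'$ be a smaller concentric ball. If $u\in C^{1,\gamma}(U)$ and $Lu\in C^{k,\gamma}(U)$, then $u\in C^{k+1,\gamma}(U')$ and
\[
\norm{u}_{C^{k+1,\gamma}(U')}\le c\big(\norm{Lu}_{C^{k,\gamma}(U)}+\norm{u}_{C^0(U)}\big).
\]
If the coefficients are smooth, then $u$ may be a distribution and $C^0$ may be replaced by the Sobolev space $H^{-N}$, for any $N\ge0$. The constant depends on $L$ only through bounds for the inverse of its symbol and for its coefficients, in $C^{k,\gamma}$ and in $C^\infty$ respectively.
\item A first order elliptic operator $L$ with smooth coefficients on a manifold has a properly supported parametrix $Q$. It maps $C^{k,\gamma}_c$ continuously to $C^{k+1,\gamma}_c$, and $LQ-1$ has a smooth, properly supported kernel.
\end{enumerate}
In translation invariant coordinates on the ends, the constant in (E1) is uniform over $P$ and over $C$. For $a\le b$ in $\R^m$ set
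\[
V_{a,b}:=\bigoplus_{i=1}^m\ \bigoplus_{a_i<\zeta<b_i}e^{\zeta t}\ker(A|_{\Sigma_i}-\zeta)\subset\ker\bD_C.
\]

\begin{lemma}\label{lem cylinder}
Let $a\le b$ be non-critical.
\begin{enumerate}[\upshape(i)]
\item $\bD_C:\cX_a(C)\to\cY_a(C)$ is invertible.
\item If $u\in\cX_b(C)$ and $\bD_Cu\in\cY_a(C)$, then $u\in\cX_a(C)+V_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected. Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $A$ below and above $a$, and let $\delta>0$ be the distance from $a$ to the spectrum. For $h\in\cY_a(C)$ put
\[
u(t):=\int_{-\infty}^te^{(t-\tau)A}\Pi_-h(\tau)\,d\tau-\int_t^\infty e^{(t-\tau)A}\Pi_+h(\tau)\,d\tau.
\]
The operators under the integrals have norm at most $e^{a(t-\tau)-\delta|t-\tau|}$ on $L^2(N\Sigma)$. So $\norm{u(t)}_{L^2}\le ce^{at}\norm{h}_{\cY_a}$, and $\bD_Cu=Jh$ weakly. By (E1), $u\in\cX_a(C)$. This proves surjectivity.

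In an eigenbasis of $A$, the coefficients of a solution of $\bD_Cu=0$ are multiples of $e^{\zeta t}$. Hence a solution with $|u|\le c(e^{at}+e^{bt})$ on all of $C$ lies in $V_{a,b}$. For $b=a$ this is injectivity. For general $b$ it gives (ii), after subtracting from $u$ the preimage of $\bD_Cu$ in $\cX_a(C)$.
\end{proof}

\begin{prop}\label{prop Fredholm}
If $\lambda$ is non-critical, then $\bD_{P,\lambda}$ is Fredholm and $\cY_\lambda=\im\bD_{P,\lambda}+C_c^\infty$.
\end{prop}

\begin{proof}
By \eqref{eq asymptotic} and Lemma~\ref{lem cylinder}, for large $T$ the operator $\bD_C+\chi_T(\bD_P-\bD_C)$ has an inverse $G:\cY_\lambda(C)\to\cX_\lambda(C)$. Let $Q$ be a parametrix of $\bD_P$ as in (E2), and define $R:\cY_\lambda\to\cX_\lambda$ by
\[
Rh:=\chi_{T+2}\,G(\chi_{T+4}h)+Q\big((1-\chi_{T+4})h\big).
\]
Then
\[
\bD_PRh-h=[\bD_P,\chi_{T+2}]\,G(\chi_{T+4}h)+(\bD_PQ-1)\big((1-\chi_{T+4})h\big).
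\]
The commutator is supported in $T+2\le t\le T+3$, and $\bD_PG(\chi_{T+4}h)=0$ near this set. So $\bD_PR-1$ maps $\cY_\lambda$ continuously to smooth sections supported in a fixed compact set. This gives the second claim. It also shows that $\bD_PR-1$ is compact, so $\im\bD_{P,\lambda}$ is closed and of finite codimension.

Finally, let $\lambda'<-\lambda$ be non-critical. The $L^2$ pairing of $\ker\bD_{P,\lambda}$ with $\cY_{\lambda'}$ converges, and it vanishes on $\im\bD_{P,\lambda'}$ by integration by parts. It therefore defines an injection
\begin{equation}\label{eq pairing}
\ker\bD_{P,\lambda}\hookrightarrow(\coker\bD_{P,\lambda'})^*,
\end{equation}
so the kernel is finite-dimensional too.
\end{proof}

\begin{cor}\label{cor compare}
Let $\lambda$ be non-critical, and let $\bD':\cX'\to\cY'$ be a restriction of $\bD_{P,\lambda}$ to subspaces, with $C_c^\infty\subset\cY'$. If $\bD'$ has the same index as $\bD_{P,\lambda}$, then the inclusions identify their kernels and their cokernels.
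\end{cor}

\begin{proof}
The map on kernels is injective, and the map on cokernels is surjective by Proposition~\ref{prop Fredholm}. If either were not bijective, $\bD'$ would have the smaller index.
\end{proof}

\begin{prop}\label{prop index}
Let $a\le b$, $\lambda$ and $\mu<0$ be non-critical. Then:
\begin{enumerate}[\upshape(i)]
\item $\ind\bD_{P,b}-\ind\bD_{P,a}=\dim V_{a,b}$;
\item the $L^2$ pairing identifies $\ker\bD_{P,-\lambda}$ with $(\coker\bD_{P,\lambda})^*$;
\item $\displaystyle\ind\bD_{P,\mu}=-\ind\bD_{P,-\mu}=-\sum_{i=1}^m\frac{d_{0,i}}2-\sum_{i=1}^m\sum_{\zeta\in(\mu_i,0)}d_{\zeta,i}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For large $T$, the operator $\bD':=\bD_P+\chi_T(\bD_C-\bD_P)$ is so close to $\bD_P$ in norm that it has the same index at $a$ and at $b$. By additivity of the index, the left-hand side is the index of the induced map $\bD':\cX_b/\cX_a\to\cY_b/\cY_a$. Compactly supported sections vanish in these quotients, so this map is $[u]\mapsto[\bD_C(\chi u)]$. By Lemma~\ref{lem cylinder} it is surjective, with kernel $\chi V_{a,b}$.

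(ii) A functional $\ell\in(\coker\bD_{P,\lambda})^*$ restricts on $C_c^\infty$ to a distribution $v$ with $\bD_Pv=0$, and $v$ determines $\ell$ by Proposition~\ref{prop Fredholm}. Since $\ell$ is bounded on $\cY_\lambda$, the $H^{-k-3}$ norm of $v$ on a coordinate ball at height $t$ is at most $ce^{-\lambda t}$. So $v\in\ker\bD_{P,-\lambda}$ by (E1). By \eqref{eq pairing}, the image of $\ell\mapsto v$ contains $\ker\bD_{P,-\lambda-\varepsilon}$ for small $\varepsilon>0$. By (i) and Corollary~\ref{cor compare}, this is all of $\ker\bD_{P,-\lambda}$.

(iii) The first equality follows from (ii). Then (i) gives $\ind\bD_{P,\mu}=-\frac12\dim V_{\mu,-\mu}$, and we apply \eqref{eq symmetric}.
\end{proof}

By (E1) and (ii), the kernel and cokernel do not depend on $k$ or $\gamma$.

\section{Moduli spaces of ACyl associative submanifolds}\label{sec moduli}

In this section we prove the two theorems. Unless stated otherwise $k=1$, so that $\cX_\lambda=C^{2,\gamma}_\lambda$. We denote by $B$ a small open ball about $0$ in the unweighted space $\cX_0$.

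\begin{definition}
The \textbf{moduli space} $\cM_{\ACyl}$ is the set of all ACyl associatives in $Y$, and $\cM^\mu_{\ACyl,\Sigma}$ is the set of those with cross section $\Sigma$ and rate $\mu$. If $v\in C^\infty_\mu$ and $s\in C^\infty(N\Sigma)$ are near $0$, then $P_{v+\chi s}$ is asymptotic to $\R\times\Sigma_s$ with rate $\mu$.

In the \textbf{$C^\infty_\mu$-topology} on $\cM^\mu_{\ACyl,\Sigma}$, the associatives $P_v$ with $v$ near $0$ form a neighbourhood of $P$, topologized as a subset of $C^\infty_\mu$. In the \textbf{weighted $C^\infty$-topology} on $\cM_{\ACyl}$, the associatives $P_{v+\chi s}$ with $(v,s)$ near $0$ form a neighbourhood of $P$, topologized as a subset of $C^\infty_\mu\times C^\infty(N\Sigma)$; here $\mu$ is a small rate of $P$.
\end{definition}

\begin{remark}
These are the topologies of \cite[Definitions 5.5 and 5.6]{Ber25}, read in a chart centred at $P$. The charts used there become charts of the form $\Psi$ after translating the fibres by the section that represents $P$. A nearby curve $\Sigma_s$ is labelled there by its Kuranishi coordinate and is reached by an ambient flow, whose effect on the end is to add $s$.
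\end{remark}

\begin{definition}
For $u\in B$ define a section $F(u)$ of $NP$ by
\[
\inp{F(u)}{w}:=(\Psi^*\psi)\big(du(e_1),du(e_2),du(e_3),w\big).
\]
Here $u$ is viewed as a map $P\to NP$, and $w\in N_xP$ as a vertical vector at $u(x)$. The map $F_C$ is defined in the same way from $C$ and $\psi_0$.
\end{definition}

\begin{prop}\label{prop linearization}
For $u\in B$, the submanifold $P_u$ is associative if and only if $F(u)=0$. The linearizations of $F$ and $F_C$ at $0$ are $\bD_P$ and $\bD_C$.
\end{prop}

\begin{proof}
The covector $(\Psi^*\psi)(du(e_1),du(e_2),du(e_3),\cdot)$ vanishes on vectors tangent to the graph, so it is zero exactly when $F(u)=0$. Also $\phi|_{P_u}>0$ as $B$ is small. This proves the first claim.

The velocity of $\tau\mapsto\Psi\circ(\tau u)$ at $0$ is $u+x$, with $x$ tangent to $P$. The form $\psi$ is parallel and vanishes when three of its arguments are tangent to $P$. Hence
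\[
\frac{d}{d\tau}\Big|_{\tau=0}F(\tau u)=\sum_{\text{cyclic}}\big[e_1,e_2,(\nabla_{e_3}(u+x))^\perp\big].
\]
Since $(\nabla_{e_i}x)^\perp=(\nabla_xe_i)^\perp$, the contribution of $x$ is $\nabla_x[e_1,e_2,e_3]=0$. That of $u$ is $\bD_Pu$, because $[e_1,e_2,n]=e_3\times n$ for normal $n$. The same computation applies to $C$.
\end{proof}

Call a smooth fibre-preserving map $p$, from a disc bundle over $P$ to a vector bundle, \textbf{uniform} if it and each of its derivatives are bounded. Composition with such a $p$ is a smooth map from a small ball in the unweighted space $C^{1,\gamma}$ to $C^{1,\gamma}$. Indeed, this space is a Banach algebra, so Taylor's formula gives $\norm{p(z+y)-p(z)-\partial p(z)y}\le c\norm y^2$; and the fibre derivative $\partial p$ is again uniform.

By definition $F(u)=f(ju)$ and $F_C(u)=f_C(ju)$, where $ju$ is the $1$-jet of $u$ and $f$, $f_C$ are smooth fibre-preserving maps. The map $f_C$ is translation invariant, and $f-f_C=O(e^{\mu t})$ by \eqref{eq asymptotic} and the sentence preceding it. Hence both
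\[
f\qquad\text{and}\qquad q:=e^{-\mu t}(f-\chi_1f_C)
\]
are uniform.

\begin{lemma}\label{lem secant}
For $u,u'\in B$ define a first order linear operator by
\[
L_{u,u'}w:=\Big(\int_0^1\partial f\big(\tau ju+(1-\tau)ju'\big)\,d\tau\Big)\,jw.
\]
For every $\lambda\in\R^m$, the bounded operator $L_{u,u'}:\cX_\lambda\to\cY_\lambda$ depends smoothly on $(u,u')\in B\times B$. It satisfies $L_{0,0}=\bD_P$ and
\begin{equation}\label{eq secant}
F(u)-F(u')=L_{u,u'}(u-u').
\end{equation}
If $(v,s)\in\cX_\mu\times C^{2,\gamma}(N\Sigma)$ is near $0$ and $\Sigma_s$ is holomorphic, then
\begin{equation}\label{eq split}
F(v+\chi s)=L_{v+\chi s,\chi s}\,v+e^{\mu t}q\big(j(\chi s)\big).
\end{equation}
The right-hand side is a smooth map from a neighbourhood of $0$ in $\cX_\mu\times C^{2,\gamma}(N\Sigma)$ to $\cY_\mu$.
\end{lemma}

\begin{proof}
The integral is a uniform map evaluated on $(ju,ju')$, so it is a smooth function of $(u,u')$ with values in $C^{1,\gamma}$. Multiplication $C^{1,\gamma}\times C^{1,\gamma}_\lambda\to C^{1,\gamma}_\lambda$ is bounded for every $\lambda$. This and the uniformity of $q$ give both smoothness claims. Proposition~\ref{prop linearization} gives $L_{0,0}=\bD_P$, and \eqref{eq secant} is the fundamental theorem of calculus. If $\Sigma_s$ is holomorphic then $f_C(js)=0$, so the last term of \eqref{eq split} equals $F(\chi s)$. Thus \eqref{eq split} is a case of \eqref{eq secant}.
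\end{proof}

\begin{lemma}\label{lem regularity}
Consider the pairs $(v,s)$ in a small ball about $0$ in $\cX_\mu\times C^{2,\gamma}(N\Sigma)$ such that $\Sigma_s$ is holomorphic and $F(v+\chi s)=0$. They lie in $C^\infty_\mu\times C^\infty(N\Sigma)$, and the two spaces induce the same topology on the set of these pairs.
\end{lemma}

\begin{proof}
All bounds below are uniform in $(v,s)$. Put $u=v+\chi s$ and differentiate $f(ju)=0$ in local coordinates. Each partial derivative of $u$ solves a first order linear system whose coefficients and right-hand side are uniform functions of $ju$. The system is uniformly elliptic because $ju$ is small. So (E1) turns a $C^{k,\gamma}$ bound on $u$, for $k\ge2$, into a $C^{k+1,\gamma}$ bound. Thus $u$, and with it $s=\lim_{t\to\infty}u(t,\cdot)$, is bounded in every $C^k$.

By \eqref{eq split}, $v$ solves $L_{u,\chi s}v=-e^{\mu t}q(j(\chi s))$. This equation is uniformly elliptic with coefficients bounded in every $C^k$, so (E1) bounds $e^{-\mu t}v$ in every $C^k$. The topologies now agree by the interpolation inequality $\norm w_{C^k}^2\le c_k\norm w_{C^0}\norm w_{C^{2k}}$, applied to differences of the sections $e^{-\mu t}v$ and of the sections $s$.
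\end{proof}

\begin{definition}
The deformation operator for a varying cross section is
\[
\widetilde\bD_{P,\mu}:\cX_\mu\oplus\ker\bD_\Sigma\to\cY_\mu,\qquad (v,\xi)\mapsto\bD_P(v+\chi\xi).
\]
It takes values in $\cY_\mu$ by \eqref{eq asymptotic}, since $\bD_C\xi=0$.
\end{definition}

Through $(v,\xi)\mapsto v+\chi\xi$, this operator is a restriction of $\bD_{P,-\mu}$. If $\mu$ is small, Proposition~\ref{prop index}(iii) gives
\begin{equation}\label{eq index tilde}
\ind\widetilde\bD_{P,\mu}=\ind\bD_{P,\mu}+\dim\ker\bD_\Sigma=\tfrac12\dim\ker\bD_\Sigma=\ind\bD_{P,-\mu}.
\end{equation}
Corollary~\ref{cor compare} and Proposition~\ref{prop index}(ii) then yield
\begin{equation}\label{eq kernel tilde}
\ker\widetilde\bD_{P,\mu}=\ker\bD_{P,-\mu},\qquad \coker\widetilde\bD_{P,\mu}=\coker\bD_{P,-\mu}\cong\ker\bD_{P,\mu}.
\end{equation}

We can now treat both moduli spaces together. The two cases are:
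\begin{enumerate}[(A)]
\item the rate $\mu$ is non-critical, $\lambda:=\mu$, $E:=0$ and $\bs:=0$;
\item $\Sigma$ is Morse--Bott, the rate $\mu$ is small, $\lambda:=-\mu$, $E:=\ker\bD_\Sigma$, and $\bs$ is as in Definition~\ref{def MB}.
\end{enumerate}

\begin{prop}\label{prop Kuranishi}
In either case, give $\cZ:=\{u\in B\cap\cX_\lambda:F(u)=0\}$ the topology of $\cX_0$. There are an open neighbourhood $\cI$ of $0$ in $\ker\bD_{P,\lambda}$, a smooth map $\ob:\cI\to\coker\bD_{P,\lambda}$, and a homeomorphism $\kappa\mapsto u_\kappa$ from $\ob^{-1}(0)$ onto an open subset of $\cZ$, with $u_0=0$.

Moreover, $\kappa\mapsto P_{u_\kappa}$ is a homeomorphism from $\ob^{-1}(0)$ onto a neighbourhood of $P$ in $\cM^\mu_{\ACyl,\Sigma}$ in case \textup{(A)}, and in $\cM_{\ACyl}$ in case \textup{(B)}.
\end{prop}

\begin{proof}
Put $K:=\ker\bD_{P,\lambda}$. By Proposition~\ref{prop Fredholm}, $\im\bD_{P,\lambda}$ has a finite-dimensional complement $W\subset C_c^\infty$. Choose a compact domain in $P$ so large that restriction to it is injective on $K$. Let $\pi$ be the orthogonal projection onto $K$ for the $L^2$ product over this domain; it is continuous for every weight. Both maps
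\[
(\pi,\bD_P):\cX_\lambda\to K\oplus\cY_\lambda/W
\qquad\text{and}\qquad
(\pi,\bD_P):\cX_\mu\oplus\chi E\to K\oplus\cY_\mu/W
\]
are isomorphisms. For the first this holds by construction. The second equals the first in case (A), and is an isomorphism by \eqref{eq kernel tilde} in case (B). For $u\in B\cap\cX_\lambda$ set
\[
\Theta(u):=\big(\pi u,\ F(u)\bmod W\big).
\]

\emph{Uniqueness.} By \eqref{eq secant}, $\Theta(u)-\Theta(u')=(\pi,L_{u,u'})(u-u')$. After shrinking $B$, the operator $(\pi,L_{u,u'})$ is so close to the first isomorphism that it is injective on $\cX_\lambda$. Hence $\Theta$ is injective on $B\cap\cX_\lambda$.

\emph{Existence.} By \eqref{eq split}, $(v,\xi)\mapsto\Theta(v+\chi\bs(\xi))$ is a smooth map from a neighbourhood of $0$ in $\cX_\mu\oplus E$ to $K\oplus\cY_\mu/W$. By the chain rule in the unweighted spaces, its derivative at $0$ is the second isomorphism. The inverse function theorem gives an open neighbourhood $\cI$ of $0$ in $K$ and a smooth map $\kappa\mapsto(v_\kappa,\xi_\kappa)$ on $\cI$, vanishing at $0$, such that
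\[
u_\kappa:=v_\kappa+\chi\bs(\xi_\kappa)\in B\cap\cX_\lambda
\qquad\text{and}\qquad
\Theta(u_\kappa)=(\kappa,0).
\]
Define $\ob(\kappa):=F(u_\kappa)\in W\cong\coker\bD_{P,\lambda}$. This map is smooth.

\emph{Conclusion.} If $u\in\cZ$ and $\kappa:=\pi u\in\cI$, then $\Theta(u)=\Theta(u_\kappa)$, so $u=u_\kappa$. Therefore $\kappa\mapsto u_\kappa$ is a homeomorphism from $\ob^{-1}(0)$ onto the open set $\cZ\cap\pi^{-1}(\cI)$, with inverse $\pi$.

For $\cI$ small, Lemma~\ref{lem regularity} shows that $\kappa\mapsto(v_\kappa,\bs(\xi_\kappa))$ maps $\ob^{-1}(0)$ continuously to $C^\infty_\mu\times C^\infty(N\Sigma)$. So $\kappa\mapsto P_{u_\kappa}$ is a continuous map into the moduli space. Near $P$, the map $P_u\mapsto u$ from the moduli space to $\cZ$ is continuous by definition of the topologies. Hence $\kappa\mapsto P_{u_\kappa}$ has open image and a continuous inverse.
\end{proof}

Case (A) gives the theorem for a fixed cross section and rate.

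\begin{theorem}[{\cite[Theorem 5.22]{Ber25}}]\label{thm fixed}
Let $P\in\cM^\mu_{\ACyl,\Sigma}$, with $\mu$ non-critical. There is a smooth map $\ob_{P,\mu}$ from a neighbourhood of $0$ in $\ker\bD_{P,\mu}$ to $\coker\bD_{P,\mu}$ whose zero set is homeomorphic to a neighbourhood of $P$ in $\cM^\mu_{\ACyl,\Sigma}$. The virtual dimension is
\[
\ind\bD_{P,\mu}=-\sum_{i=1}^m\frac{d_{0,i}}2-\sum_{i=1}^m\sum_{\zeta\in(\mu_i,0)}d_{\zeta,i}\le0.
\]
If $\mu'\in[\nu,0)^m$ lies in the same component of the set of non-critical weights as $\mu$, then $\cM^{\mu'}_{\ACyl,\Sigma}=\cM^\mu_{\ACyl,\Sigma}$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop Kuranishi} and~\ref{prop index}(iii), only the last claim remains. By symmetry it is enough to show that any $P$ of rate $\mu$ has rate $\mu'$. We work on one end, where we may assume $\mu'<\mu$.

The graph of $\alpha$ is associative for $\phi$. So $F_C(\alpha)$ is unchanged if $\psi_0$ is replaced by $\psi_0-\psi$ in its definition, and hence $F_C(\alpha)=O(e^{\nu t})$. Taylor's formula gives $F_C(\alpha)=\bD_C\alpha+O(e^{2\mu t})$. Thus $\bD_C(\chi\alpha)\in\cY_a(C)$ for every $k$, where $a:=\max(\mu',2\mu)$. As $a$ is non-critical and $V_{a,\mu}=0$, Lemma~\ref{lem cylinder}(ii) shows that $\alpha=O(e^{at})$. Replacing $\mu$ by $a$ and repeating, we reach $\mu'$ in finitely many steps.
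\end{proof}

Case (B) gives the theorem for a varying cross section.

\begin{theorem}[{\cite[Theorem 5.25]{Ber25}}]\label{thm varying}
Let $P\in\cM_{\ACyl}$ have a Morse--Bott cross section $\Sigma$, and let $\mu$ be any small rate of $P$. There is a smooth map $\widetilde\ob_{P,\mu}$ from a neighbourhood of $0$ in $\ker\widetilde\bD_{P,\mu}$ to
\[
\coker\widetilde\bD_{P,\mu}\cong\ker\bD_{P,\mu}
\]
whose zero set is homeomorphic to a neighbourhood of $P$ in $\cM_{\ACyl}$. The virtual dimension is
\[
\ind\widetilde\bD_{P,\mu}=\frac12\sum_{i=1}^m\dim\ker\bD_{\Sigma_i}=\sum_{i=1}^m\frac{d_{0,i}}2\ge0.
\]
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop Kuranishi} with \eqref{eq index tilde} and \eqref{eq kernel tilde}.
\end{proof}

\begin{remark}
Proposition~\ref{prop Kuranishi} shows that, in both theorems, the topology near $P$ is that of the unweighted $C^{2,\gamma}$ norm. In case (B) we have $B\subset\cX_\lambda$, so no decay is imposed on the elements of $\cZ$. Thus, if $\Sigma$ is Morse--Bott, every associative $P_u$ with $\norm u_{C^{2,\gamma}}$ sufficiently small is ACyl with rate $\mu$. In particular, the weighted $C^\infty$-topology near $P$ does not depend on the small rate used to define it.
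\end{remark}

\end{document}
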